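\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propose}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\refl}[1]{\tilde{#1}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\re}{Re}

\title[Stability and Bernstein-Szeg\H{o} measures]{Stability and
Bernstein-Szeg\H{o} measures on the $d$-dimensional torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Knese proved that a two variable polynomial $q$ with reflection $\refl q$ has
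no zeros on the closed bidisk exactly when
$|q|^2-|\refl q|^2\geq c(1-|z_1|^2)(1-|z_2|^2)$, and that $c=\|1/q\|_2^{-2}$
works. We extend this to every dimension $d\geq2$. The weight
$\prod(1-|z_j|^2)^a$ characterizes stability if and only if $1/d\leq a<3/d$.
For $1/d\leq a\leq 1$ one may take $c=\kappa\|1/q\|_{2/a}^{-2}$, where $\kappa$
is independent of the degree, the dimension and $a$, and both the weight and
the norm are optimal. We also give $d$ variable versions of the
Geronimo-Woerdeman theorems on Bernstein-Szeg\H{o} measures and on stable
Fej\'er-Riesz factorization.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Prelude}

Geronimo and Woerdeman \cite{GW} described the moments of the measures
$|q|^{-2}d\sigma$ on the 2-torus, where $\sigma$ is normalized Lebesgue measure
and $q$ is \emph{stable}, meaning that it has no zeros on the closed polydisk.
Knese \cite{K1} recast their work in terms of reproducing kernels and drew from
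it a criterion for stability. Both results are about two variables, as are the
refinements in \cite{GW2,K2,GI,GIK}. Our subject is what becomes of them in $d$
variables.

The stability criterion needs the least preparation, so we begin there. Fix
$d\geq 2$ and a $d$-tuple $n$ of positive integers. Let $\Pol_n$ be the space of
polynomials of degree at most $n_j$ in $z_j$ for each $j$. For $q\in\Pol_n$
define the \emph{reflection} $\refl q$ and the difference $\Delta_q$ by
\[
\refl q(z)=z^n\,\overline{q(1/\bar z_1,\dots,1/\bar z_d)},\qquad
\Delta_q=|q|^2-|\refl q|^2 .
\]

\begin{theorem}\label{thm:stable}
Let $1/d\leq a<3/d$. A polynomial $q\in\Pol_n$ is stable if and only if there
is a $c>0$ such that
\begin{equation}\label{eq:crit}
\Delta_q(z)\geq c\prod_{j=1}^d(1-|z_j|^2)^a\quad\text{for all } z\in\D^d .
\end{equation}
For every other real $a$, and every $n$, this equivalence is false.

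Moreover, if $q$ is stable and $a$ is any number in $[1/d,1]$, then
\eqref{eq:crit} holds with
\[
c=\kappa\left(\int_{\T^d}\frac{d\sigma}{|q|^{2/a}}\right)^{-a},
\]
where $\kappa=10^{-7}$. When $a=1$ we may take $\kappa=1$.
\end{theorem}

The proof is completed in Section \ref{sec:con}. The case $d=2$, $a=1$ is
\cite[Theorem 1.1]{K1}. Knese suspected there that the obvious three variable
analogue is false, and indeed $a=1$ is the first exponent to fail when $d=3$.
The theorem also adds something on the bidisk, where $a=1/2$ gives
\[
\Delta_q(z)\geq\kappa\,\|1/q\|_4^{-2}\sqrt{(1-|z_1|^2)(1-|z_2|^2)} .
\]

It is not hard to find \emph{some} $c$ for a given stable $q$. The substance of
the theorem is a value of $c$ which sees $q$ only through one integral, with no
loss as the degree or the dimension grows. It comes from solving the following
extremal problem up to constants. For $0\leq a\leq 1$ put
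\[
\omega_a(z)=\Big(\max_j\,(1-|z_j|^2)\Big)^{\max(0,\,1-ad)}
\prod_{j=1}^d(1-|z_j|^2)^a ,
\]
and read $2/a$ as $\infty$ when $a=0$.

\begin{theorem}\label{thm:extremal}
For $0\leq a\leq1$ and every $z\in\D^d$,
\begin{equation}\label{eq:extremal}
10^{-7}\,\omega_a(z)\leq
\inf_{q\in\Pol_n\text{ stable}}\Delta_q(z)\,\|1/q\|_{2/a}^2
\leq 4^{d+1}|n|\,\omega_a(z).
\end{equation}
If $\|1/q\|_{2/a}$ is replaced by $\|1/q\|_s$ with $0<s<2/a$, then the lower
bound fails for every positive constant in place of $10^{-7}$.
\end{theorem}

The closest earlier result we know in $d$ variables is
\cite[Proposition 2.1]{K3}. It identifies $\Delta_q(z)/\prod(1-|z_j|^2)$ with
the diagonal of the reproducing kernel for the closed span of
$\{z^\alpha:\alpha\geq0,\ \alpha\ngeq n\}$ in $L^2(|q|^{-2}d\sigma)$. This yields
the lower bound in \eqref{eq:extremal}, with constant $1$, at the endpoints
$a=0$ and $a=1$. We have not found the range $0<a<1$ in the literature. The
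constant $1$ does not persist in that range (Section \ref{sec:constant}), and
our proof uses harmonic measure in place of Hilbert space geometry.

\subsection{A key to the notation}

For reference, here are the symbols in constant use.
\[
\begin{aligned}
\D,\ \T &= \text{the open unit disk and the unit circle}\\
\sigma,\ \|\cdot\|_s &= \text{normalized Lebesgue measure on a torus, and its }
L^s\text{ norm}\\
\alpha\leq\beta &\ \text{ means }\alpha_j\leq\beta_j\text{ for every }j\\
[\alpha,\beta] &= \{\gamma\in\Z^d:\alpha\leq\gamma\leq\beta\}\\
|n|,\ \one &= n_1+\dots+n_d,\ \ (1,\dots,1)\\
\rho &= \text{a finite positive measure on }\T^d\\
\ip{\cdot}{\cdot}_\rho,\ \perp_\rho &= \text{inner product and orthogonality in }
L^2(\rho)\\
q &= \text{a generic element of }\Pol_n\\
p &= \text{the polynomial attached to }\rho\text{ by \eqref{eq:p}}
\end{aligned}
\]

\subsection{Probability measures on $\T^d$}

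If no nonzero element of $\Pol_n$ has norm zero in $L^2(\rho)$, there is exactly
one $p\in\Pol_n$ with
\begin{equation}\label{eq:p}
p\perp_\rho z^\alpha\ \text{ for }\alpha\in[0,n]\setminus\{0\},\qquad
p(0)>0,\qquad \|p\|_\rho=1 .
\end{equation}
In one variable $p$ is always stable, and the \emph{Bernstein-Szeg\H{o} measure}
$|p|^{-2}d\sigma$ gives the same inner product on $\Pol_n$ as $\rho$. In two
variables this requires an extra orthogonality relation. We quote the result in
the form given in \cite[Theorem 1.5]{K1}.

\begin{theorem}[Geronimo-Woerdeman \cite{GW}]\label{thm:GW}
Let $\rho$ be a probability measure on $\T^2$ whose inner product is definite
on $\Pol_{(n_1,n_2)}$. Then $p$ is stable and $|p|^{-2}d\sigma$ gives the same
inner product on $\Pol_{(n_1,n_2)}$ as $\rho$ if and only if
\begin{equation}\label{eq:GW}
\Pol_{(n_1,n_2-1)}\ominus\Pol_{(n_1-1,n_2-1)}\ \perp_\rho\ \Pol_{(n_1-1,n_2)} .
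\end{equation}
\end{theorem}

For $d\geq3$, Geronimo, Woerdeman and Wong \cite{GWW} solved the moment problem
for the polynomials $p_0+p_1(z_1+\dots+z_d)$. They found that the moments are
transcendental in the coefficients. As a result no algebraic condition on
finitely many moments can take the place of \eqref{eq:GW}; see Section
\ref{sec:fewer}. We therefore work on the slabs
\[
S_{i,j}=\{0,\dots,i\}\times\{0,\dots,j\}\times\Z^{d-2},\qquad S=S_{n_1,n_2}.
\]
Let $\Pol(S_{i,j})$ be the span of the $z^\alpha$ with $\alpha\in S_{i,j}$, and
let $\Hs_{i,j}$ be its closure in $L^2(\rho)$.

\begin{definition}\label{def:adm}
A probability measure $\rho$ on $\T^d$ is \emph{admissible} if
$\|f\|_\rho\geq c\|f\|_2$ for some $c>0$ and all $f\in\Pol(S)$, and if, when
$d\geq4$, the marginal of $\rho$ in the last $d-2$ variables has a density in
$L^{d-2}(\T^{d-2})$.
\end{definition}

Any probability measure which agrees on $\Pol(S)$ with $|q|^{-2}d\sigma$ for a
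stable $q$ is admissible, so this hypothesis excludes no solutions.

\begin{theorem}\label{thm:GWd}
Let $\rho$ be an admissible measure on $\T^d$. Then $p$ is stable and
$|p|^{-2}d\sigma$ gives the same inner product on $\Pol(S)$ as $\rho$ if and
only if
\begin{itemize}
\item[(A)] $\Hs_{n_1,n_2-1}\ominus\Hs_{n_1-1,n_2-1}\perp_\rho\Hs_{n_1-1,n_2}$, and
\item[(B)] $p\perp_\rho z^\alpha$ for all $\alpha\in S$ with $\alpha\nleq0$.
\end{itemize}
For $d\geq 4$ the exponent $d-2$ in Definition \ref{def:adm} cannot be lowered.
\end{theorem}

When $d=2$, condition (B) is part of \eqref{eq:p} and the statement is Theorem
\ref{thm:GW}. For $d\geq 3$ the proof applies Theorem \ref{thm:GW} on almost
every slice, and then uses the stability inequality to rule out zeros on the
exceptional slices.

\subsection{Fej\'er, Riesz, and finitely many moments}

Let $t=\sum_{\alpha\in[-n,n]}t_\alpha z^\alpha$ be strictly positive on $\T^d$.
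When is $t=|q|^2$ for a stable $q$? For $d=2$ it is shown in \cite{GW} that
finitely many Fourier coefficients of $1/t$ decide the question, and
\cite{GI,GIK} do the same for factors with no zeros on $\T\times\cD$. For
general $d$, Dritschel and Woerdeman \cite{DW} characterize outer
factorizations through Schur complements of an infinite Toeplitz operator.
Despite the transcendence just mentioned, there is a finite algebraic test in
every dimension.

\begin{theorem}\label{thm:FR}
With $t$ as above, let $d\rho=t^{-1}d\sigma$ and define $p$ by \eqref{eq:p}.
Then $t=|q|^2$ on $\T^d$ for some stable $q\in\Pol_n$ if and only if
\begin{equation}\label{eq:FR}
p\perp_\rho z^\alpha\quad\text{for all }\alpha\in[-n,2n]\text{ with }
\alpha\nleq0 .
\end{equation}
In that case $q$ is a unimodular multiple of $p$.
\end{theorem}

By Cramer's rule, \eqref{eq:FR} is a system of polynomial equations in the
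Fourier coefficients of $1/t$ indexed by $[-2n,2n]$. The range $[-n,n]$, which
suffices in two variables, is too small when $d\geq3$ (Section
\ref{sec:fewer}).

\section{Slicing and Reflection}\label{sec:slice}

In this section we allow $d=1$. Rotating the variables of $q$ simply rotates
the variables of $\Delta_q$, and multiplying $q$ by a unimodular constant does
not change $\Delta_q$. Also, if $\zeta\in\T^{d-m}$, then the reflection of the
slice $q(\cdot,\zeta)$ at degree $(n_1,\dots,n_m)$ is a unimodular multiple of
$\refl q(\cdot,\zeta)$. Hence
\begin{equation}\label{eq:slice}
\Delta_{q(\cdot,\zeta)}=\Delta_q(\cdot,\zeta).
\end{equation}

To a stable $q$ we attach the functions
\[
f=1/q,\qquad g=z^n/q,\qquad \phi=\refl q/q,
\]
all holomorphic near $\cD^d$. Since $\refl q=z^n\bar q$ on the torus,
\begin{equation}\label{eq:fg}
|\phi|=1\quad\text{and}\quad \bar\phi f=\bar g\qquad\text{on }\T^d .
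\end{equation}
As $f$ has nonzero mean and $g$ has mean zero, $\phi$ is not constant. Thus
$|\phi|<1$ on $\D^d$, and $\Delta_q=(1-|\phi|^2)/|f|^2$ is positive there.

\begin{lemma}\label{lem:psh}
Let $1\leq m<d$, $x\in\D^m$ and $q\in\Pol_n$. Suppose that $q(x,\cdot)$ has no
zeros on $\cD^{d-m}$ and that $\Delta_q(x,\cdot)>0$ on $\T^{d-m}$. Then
$-\log\Delta_q(x,\cdot)$ is continuous on $\cD^{d-m}$ and subharmonic in each
variable.
\end{lemma}

\begin{proof}
By the maximum principle, $|\refl q/q|<1$ on $\{x\}\times\cD^{d-m}$. On this set
$-\log\Delta_q=-\log|q|^2+\sum_{k\geq1}|\refl q/q|^{2k}/k$, with uniform
convergence.
\end{proof}

The next lemma is the reason our constants do not depend on $d$.

\begin{lemma}\label{lem:add}
Let $a,\kappa>0$. If the inequality
\begin{equation}\label{eq:add}
\Delta_q(z)\geq\kappa\,\|1/q\|_{2/a}^{-2}\prod_j(1-|z_j|^2)^a
\end{equation}
holds for all stable polynomials in $m$ variables, then it holds for all stable
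polynomials in $d>m$ variables.
\end{lemma}

\begin{proof}
Suppose $h>0$ is continuous on $\cD$ and $\log h$ is subharmonic. Let $P$ be the
Poisson kernel at $y\in\D$. Since $\int P\log P\,d\sigma=-\log(1-|y|^2)$,
Jensen's inequality gives
\[
\log h(y)+\log(1-|y|^2)\leq\int P\log(h/P)\,d\sigma\leq\log\int h\,d\sigma .
\]
This is the classical estimate $(1-|y|^2)h(y)\leq\int h\,d\sigma$.

Now let $x=(z_1,\dots,z_m)\in\D^m$. By Lemma \ref{lem:psh} we may apply the
estimate to $\Delta_q(x,\cdot)^{-1/a}$ in each of the remaining variables. Then
\eqref{eq:slice} and the hypothesis give
\[
\frac{\prod_{j>m}(1-|z_j|^2)}{\Delta_q(z)^{1/a}}
\leq\int_{\T^{d-m}}\frac{d\sigma(\zeta)}{\Delta_q(x,\zeta)^{1/a}}
\leq\frac{\kappa^{-1/a}}{\prod_{j\leq m}(1-|z_j|^2)}
\int_{\T^d}\frac{d\sigma}{|q|^{2/a}} .\qedhere
\]
\end{proof}

As a first use, we recover the known endpoint from \cite{K1,K3}.

\begin{propose}\label{prop:one}
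In any number of variables, \eqref{eq:add} holds with $a=\kappa=1$.
\end{propose}

\begin{proof}
By Lemma \ref{lem:add} we may take $d=1$. Since $g(0)=0$, Cauchy's formula and
\eqref{eq:fg} give
\[
f(z)=\int_\T\frac{f(\zeta)-\phi(z)\overline{g(\zeta)}}{1-z\bar\zeta}\,d\sigma
=\int_\T f(\zeta)\,\frac{1-\phi(z)\overline{\phi(\zeta)}}{1-z\bar\zeta}\,d\sigma .
\]
The last fraction has squared $L^2$ norm $(1-|\phi(z)|^2)/(1-|z|^2)$. Apply the
Cauchy-Schwarz inequality.
\end{proof}

In the opposite direction, a zero on the torus forces $\Delta_q$ to vanish to
third order. For $m=d=2$ this is the observation behind
\cite[Lemma 3.11]{K1}.

\begin{lemma}\label{lem:zero}
Let $1\leq m\leq d$, and let $q\in\Pol_n$ vanish at $\one$. For $r>0$ and
$\zeta\in\T^{d-m}$ write $E(r,\zeta)=\Delta_q(r,\dots,r,\zeta)$, omitting $\zeta$
if $m=d$. If $E\geq0$ whenever $r<1$, then there is a constant $C$ such that
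\[
E(r,\zeta)\leq C(1-r)\big((1-r)^2+|\zeta-\one|^2\big)
\]
for all $(r,\zeta)$ near $(1,\one)$ with $r<1$.
\end{lemma}

\begin{proof}
The function $E$ is a polynomial in $r,\zeta,\bar\zeta$ which vanishes when
$r=1$, so $K=E/(1-r)$ is smooth. By the definition of reflection,
$E(r,\zeta)=-r^{2(n_1+\dots+n_m)}E(1/r,\zeta)$. Hence $K\geq0$ on both sides of
$r=1$. Both $q$ and $\refl q$ vanish at $\one$, so $E(r,\one)=O((1-r)^2)$ and
$K(1,\one)=0$. A smooth nonnegative function vanishes to second order at each
of its zeros.
\end{proof}

\section{The Extremal Problem}\label{sec:extremal}

The idea behind the lower bound is as follows. By \eqref{eq:fg}, the
pluriharmonic function $f-\bar g$ has modulus $|f||1-\phi|$ on the torus. If
$\phi(z)$ is close to $1$, this makes $f-\bar g$ small near $z$. A holomorphic
derivative then removes $\bar g$, and we recover $f(z)$ by integrating from a
point at which $g=0$. The tools are classical: Kolmogorov's estimate for
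functions with positive real part, and the method of Hardy and Littlewood for
bounding a conjugate function through its derivative (compare
\cite[Chapters 4 and 5]{Duren}).

For $x\in\D^d$ let $\sigma_x$ be the Poisson measure at $x$, that is,
\[
d\sigma_x(\zeta)=\prod_{j=1}^d\frac{1-|x_j|^2}{|\zeta_j-x_j|^2}\,d\sigma(\zeta).
\]

\begin{lemma}\label{lem:kolm}
Let $q$ be stable and $v=1-\phi$. For every $x\in\D^d$,
\[
\|v\|_{L^2(\sigma_x)}\leq(2|v(x)|)^{1/2},\qquad
\|v\|_{L^{3/2}(\sigma_x)}\leq2\min(1,3|v(x)|)^{2/3}.
\]
\end{lemma}

\begin{proof}
On the torus $|v|^2=2\re v$, which gives the first inequality. For $y>0$ the
function $v/(v+y)$ is holomorphic near $\cD^d$. Its real part is nonnegative on
$\cD^d$, and is at least $1/2$ where $|v|\geq y$. Therefore
\[
\sigma_x\{|v|\geq y\}\leq2\re\frac{v(x)}{v(x)+y}\leq\frac{2|v(x)|}{y}.
\]
Since $|v|\leq 2$,
\[
\int|v|^{3/2}d\sigma_x\leq\int_0^2\frac32y^{1/2}\,\frac{2|v(x)|}{y}\,dy
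=2^{3/2}\cdot3|v(x)| .
\]
The integral on the left is also at most $2^{3/2}$.
\end{proof}

The gain from the power $1/2$ to the power $2/3$ is what prevents a logarithmic
loss at the critical exponent $s=2d$ below.

\begin{propose}\label{prop:main}
Let $2\leq d\leq s\leq\infty$, let $q$ be stable, and let $z\in\D^d$. Put
$\delta_j=1-|z_j|$ and $\delta=\max_j\delta_j$. Then
\[
|f(z)|\leq560\,\|f\|_s\,(1-|\phi(z)|)^{1/2}\,
\delta^{-\max(0,\,1/2-d/s)}\prod_{j=1}^d\delta_j^{-1/s}.
\]
\end{propose}

\begin{proof}
After rotating the variables and multiplying $q$ by a unimodular constant, we
may assume $z_j=1-\delta_j$ and $\phi(z)\geq0$. Set
\[
v=1-\phi,\qquad \epsilon=v(z)=1-|\phi(z)|,\qquad b=d/s\leq1,\qquad T=1/\delta .
\]
The function $u=f-\bar g$ is the Poisson integral of its boundary values, and
these equal $f\bar v$ by \eqref{eq:fg}. Let $s'\leq2$ be the exponent conjugate
to $s$. H\"older's inequality for the measure $\sigma_x$, whose density is at
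most $\prod_j2/(1-|x_j|)$, gives
\begin{equation}\label{eq:holder}
|u(x)|\leq\|f\|_s\prod_{j=1}^d\Big(\frac2{1-|x_j|}\Big)^{1/s}
\|v\|_{L^{s'}(\sigma_x)},\qquad x\in\D^d .
\end{equation}

We use this on the complex line
$\gamma(\lambda)=(1-\lambda\delta_1,\dots,1-\lambda\delta_d)$, for which
$\gamma(1)=z$. Fix $\tau\in[1,T]$. Because $\tau\delta_j\leq1$,
\begin{equation}\label{eq:depth}
1-|\gamma_j(\lambda)|\geq(\tau-|\lambda-\tau|)\,\delta_j .
\end{equation}
So $v\circ\gamma$ maps the disk $|\lambda-\tau|<\tau$ into the right half plane.
In the hyperbolic metric of this disk (of curvature $-1$), the distance from
the center to $1$ is $\log(2\tau-1)$, and the distance from the center to any
$\lambda$ with $|\lambda-\tau|\leq\tau/2$ is at most $\log3$. The hyperbolic
metric $|dv|/\re v$ of the half plane dominates $|dv|/|v|$. Thus the
Schwarz-Pick lemma yields
\begin{equation}\label{eq:SP}
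|v(\gamma(\lambda))|\leq6\tau\epsilon\qquad\text{for }|\lambda-\tau|\leq\tau/2 .
\end{equation}

Put $B=4\|f\|_s\prod_j\delta_j^{-1/s}$. Combining \eqref{eq:holder},
\eqref{eq:depth}, \eqref{eq:SP} and Lemma \ref{lem:kolm}, and using $4^b\leq4$,
we obtain
\begin{equation}\label{eq:U}
|u(\gamma(\lambda))|\leq B\tau^{-b}\psi(\tau\epsilon)\qquad
\text{for }|\lambda-\tau|\leq\tau/2 .
\end{equation}
Here we may always take $\psi(y)=(12y)^{1/2}$. If $s\geq3$, then $s'\leq3/2$,
and we may also take $\psi(y)=2\min(1,18y)^{2/3}$.

Let $F=f\circ\gamma$. Since $u\circ\gamma-F$ is anti-holomorphic, the coefficient
of $e^{i\theta}$ in the Fourier series of $u(\gamma(\tau+\tau e^{i\theta}/2))$ is
$\tau F'(\tau)/2$. Hence
\begin{equation}\label{eq:deriv}
|F'(\tau)|\leq2B\tau^{-b-1}\psi(\tau\epsilon),\qquad1\leq\tau\leq T .
\end{equation}

Let $L=T^{\max(0,\,1/2-b)}\geq1$, so that $\tau^{-b}\leq L\tau^{-1/2}$ on $[1,T]$.
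One coordinate of $\gamma(T)$ is zero and every $n_j$ is positive, so
$g(\gamma(T))=0$. By \eqref{eq:U} with the first choice of $\psi$,
\[
|F(T)|=|u(\gamma(T))|\leq4BL\sqrt\epsilon .
\]
If $s\geq3$, then \eqref{eq:deriv} with the second choice of $\psi$ gives
\[
\begin{aligned}
\int_1^T|F'(\tau)|\,d\tau
&\leq4BL\int_0^\infty\tau^{-3/2}\min(1,18\tau\epsilon)^{2/3}\,d\tau\\
&=4BL\,(6+2)\sqrt{18\epsilon}\leq136BL\sqrt\epsilon .
\end{aligned}
\]
If $s<3$, then $b>2/3$ because $d\geq2$, and the first choice gives
\[
\int_1^T|F'(\tau)|\,d\tau\leq2B\sqrt{12\epsilon}\int_1^\infty\tau^{-7/6}\,d\tau
\leq42B\sqrt\epsilon .
\]
In both cases $|f(z)|=|F(1)|\leq140BL\sqrt\epsilon$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extremal}]
We start with the lower bound. If $ad\leq2$, apply Proposition \ref{prop:main}
with $s=2/a$. Since $\Delta_q\geq(1-|\phi|)/|f|^2$ and
$\delta_j\geq(1-|z_j|^2)/2$,
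\[
\Delta_q(z)\|1/q\|_{2/a}^2\geq
\frac{\delta^{\max(0,\,1-ad)}\prod_j\delta_j^a}{560^2}
\geq\frac{\omega_a(z)}{4\cdot560^2}\geq10^{-7}\omega_a(z).
\]
If $ad>2$, let $m=\lfloor2/a\rfloor$. Then $2\leq m<d$ and $1\leq am\leq2$. By
the case just treated, \eqref{eq:add} holds in $m$ variables with
$\kappa=10^{-7}$, and Lemma \ref{lem:add} carries it to $d$ variables.

For the upper bound we may assume $z_j=1-\delta_j\geq0$. Let $\eta=1$ if
$ad\geq1$, and $\eta=\delta$ otherwise. Take
\[
q(x)=\prod_j(1-b_jx_j),\qquad b_j=1-\delta_j/\eta\in[0,1).
\]
Then $|q(z)|\leq\prod_j2(1-b_j)$, and
\[
\|1/q\|_{2/a}^2\leq\|1/q\|_\infty^{2-2a}\,\|1/q\|_2^{2a}
\leq\prod_j(1-b_j)^{a-2}.
\]
Also $\phi(z)=\prod_jz_j^{n_j-1}(z_j-b_j)/(1-b_jz_j)$, so
\[
1-|\phi(z)|^2\leq\sum_j\left[(n_j-1)(1-z_j^2)
+\frac{(1-b_j^2)(1-z_j^2)}{(1-b_jz_j)^2}\right]\leq4|n|\eta .
\]
Together these give
\[
\Delta_q(z)\|1/q\|_{2/a}^2\leq4^{d+1}|n|\,\eta^{1-ad}\prod_j\delta_j^a
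\leq4^{d+1}|n|\,\omega_a(z).
\]

For the last assertion we may assume $1<s<2/a$, since $\|\cdot\|_s$ increases
with $s$. Take $q(x)=1-rx_1$ and $z=(r,0,\dots,0)$, and let $r\nearrow1$. Then
$\Delta_q(z)\leq(1-r^2)^2$ and $\|1/q\|_s^s=O((1-r)^{1-s})$. So
$\Delta_q(z)\|1/q\|_s^2=O((1-r)^{2/s})$, whereas $\omega_a(z)=(1-r^2)^a$ and
$a<2/s$.
\end{proof}

\section{Bernstein-Szeg\H{o} Measures on $\T^d$}\label{sec:bs}

We first record how stability is reflected in orthogonality. The second half of
the proof is the zero counting argument familiar from stability tests for
multidimensional filters, as in \cite{St}.

\begin{lemma}\label{lem:wind}
Let $q\in\Pol_n$ have no zeros on $\T^d$, and let $d\mu=|q|^{-2}d\sigma$. If $q$
is stable, then $q\perp_\mu z^\alpha$ for all $\alpha\nleq0$. Conversely, if
$q\perp_\mu z^\alpha$ for all $\alpha\in[0,n]\setminus\{0\}$, then $q$ is stable.
\end{lemma}

\begin{proof}
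The first claim follows from $\ip{z^\alpha}{q}_\mu=\int z^\alpha q^{-1}d\sigma$.
For the converse, the hypothesis gives
\[
\int_{\T^d}\frac{z_j\partial_jq}{q}\,d\sigma=\ip{z_j\partial_jq}{q}_\mu=0
\]
for each $j$. With the other variables fixed on $\T$, the integral in $z_j$
counts the zeros of $q$ in $|z_j|<1$. This count is a continuous integer valued
function on $\T^{d-1}$, so it is identically zero. In particular $q$ has no
zeros on $\cD\times\T^{d-1}$. Suppose $q$ has no zeros on $\cD^j\times\T^{d-j}$.
Then the number of zeros in $|z_{j+1}|<1$ is constant as the other variables
range over the connected set $\cD^j\times\T^{d-j-1}$, and we know it is zero on
$\T^{d-1}$. So $q$ has no zeros on $\cD^{j+1}\times\T^{d-j-1}$, and induction
finishes the proof.
\end{proof}

This is all we need for the factorization theorem. The identity which closes the
argument is the one commonly used to prove that maximum entropy extensions are
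unique.

\begin{proof}[Proof of Theorem \ref{thm:FR}]
If $t=|q|^2$ with $q$ stable, then $\|q\|_\rho=1$, and Lemma \ref{lem:wind} shows
that $q$ is a unimodular multiple of $p$ and that \eqref{eq:FR} holds.

Conversely, assume \eqref{eq:FR} and let $h=|p|^2/t$. If $\beta\in[-n,n]$ and
$\beta\nleq0$, then every exponent $\alpha$ occurring in $z^\beta p$ lies in
$[-n,2n]$ and satisfies $\alpha\nleq0$. Hence
$\hat h(\beta)=\ip{p}{z^\beta p}_\rho=0$. Since $h$ is real, it follows that
$\hat h(\beta)=0$ for every nonzero $\beta\in[-n,n]$. Also $\hat h(0)=1$. The
Fourier support of $|p|^2-t$ lies in $[-n,n]$, so
\[
0=\int_{\T^d}(h-1)(|p|^2-t)\,d\sigma=\int_{\T^d}\frac{(|p|^2-t)^2}{t}\,d\sigma .
\]
Thus $t=|p|^2$, and $p$ is stable by Lemma \ref{lem:wind}.
\end{proof}

We turn to Theorem \ref{thm:GWd}, where we may assume $d\geq3$. Write points of
$\T^d$ as $(x,\zeta)\in\T^2\times\T^{d-2}$ and disintegrate
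\[
d\rho(x,\zeta)=d\rho_\zeta(x)\,d\nu(\zeta).
\]
Here $\nu$ is the marginal and each $\rho_\zeta$ is a probability measure on
$\T^2$. A measure is determined by its Fourier coefficients, so for
$F\in L^2(\rho)$ and $\gamma\in\Z^2$,
\begin{equation}\label{eq:fiber}
F\perp_\rho x^\gamma\zeta^\beta\ \text{ for all }\beta\in\Z^{d-2}
\iff F(\cdot,\zeta)\perp_{\rho_\zeta}x^\gamma\ \ \nu\text{-a.e.}
\end{equation}

\begin{lemma}\label{lem:fiber}
Condition \textup{(A)} holds if and only if \eqref{eq:GW} holds in
$L^2(\rho_\zeta)$ for $\nu$-a.e.\ $\zeta$.
\end{lemma}

\begin{proof}
Let $(QF)(\cdot,\zeta)$ be the projection of $F(\cdot,\zeta)$ onto
$\Pol_{(n_1-1,n_2-1)}$ in $L^2(\rho_\zeta)$. The Gram-Schmidt formulas show that
$QF$ is measurable. Thus $Q$ is an orthogonal projection on $L^2(\rho)$ which
commutes with multiplication by each $\zeta^\beta$. By \eqref{eq:fiber} its
kernel is $\Hs_{n_1-1,n_2-1}^\perp$, so its range is $\Hs_{n_1-1,n_2-1}$.
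Condition (A) therefore says that $(I-Q)x^\gamma\perp_\rho\Hs_{n_1-1,n_2}$ for
$0\leq\gamma\leq(n_1,n_2-1)$. Now apply \eqref{eq:fiber} once more.
\end{proof}

We will also need one explicit integral, which appears in \cite{GWW}. For a
complex number $\xi$ with $|\xi|>2$, integrating first in $x_1$ gives
\begin{equation}\label{eq:int}
\int_{\T^2}\frac{d\sigma(x)}{|\xi-x_1-x_2|^2}
=\frac1{2\pi}\int_0^{2\pi}\frac{d\theta}{|\xi|^2-2|\xi|\cos\theta}
=\frac1{|\xi|\sqrt{|\xi|^2-4}} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:GWd}]
Conditions (A) and (B) depend only on the inner product on $\Pol(S)$. To prove
that they are necessary we may therefore assume $d\rho=|p|^{-2}d\sigma$ with $p$
stable. Then (B) follows from Lemma \ref{lem:wind}. By the same lemma, the
polynomial attached to $\rho_\zeta$ is a multiple of the stable polynomial
$p(\cdot,\zeta)$. So each $\rho_\zeta$ satisfies \eqref{eq:GW} by Theorem
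\ref{thm:GW}, and (A) follows from Lemma \ref{lem:fiber}.

Now assume (A) and (B). By (B) and \eqref{eq:fiber}, for $\nu$-a.e.\ $\zeta$ the
slice $p(\cdot,\zeta)$ is $\rho_\zeta$-orthogonal to the nonconstant monomials in
$\Pol_{(n_1,n_2)}$. Consequently
\[
N(\zeta):=\|p(\cdot,\zeta)\|_{\rho_\zeta}^2
=\overline{p(0,0,\zeta)}\,\ip{p(\cdot,\zeta)}{1}_{\rho_\zeta}.
\]
Condition (B) with $\alpha=(0,0,\beta)$ says that the measure
$\ip{p(\cdot,\zeta)}{1}_{\rho_\zeta}d\nu$ has Fourier support in
$\{\beta\leq0\}$. The same is then true of $N\,d\nu$. But $N\,d\nu$ is a
positive measure, so its Fourier support is symmetric, and its mass is
$\|p\|_\rho^2=1$. Hence
\begin{equation}\label{eq:N}
N\,d\nu=d\sigma .
\end{equation}
In particular, whatever holds $\nu$-a.e.\ holds $\sigma$-a.e. If $w$ is the
density of the absolutely continuous part of $\nu$, then $Nw=1$ $\sigma$-a.e.

Next we check that Theorem \ref{thm:GW} applies to the slices. Let
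$P\in\Pol_{(n_1,n_2)}$. Admissibility, applied to the products of $P(x)$ with
trigonometric polynomials in $\zeta$, shows that
$\|P\|^2_{\rho_\zeta}d\nu\geq c^2\|P\|_2^2\,d\sigma$ as measures. Take absolutely
continuous parts and let $P$ run through a countable dense set. We find that for
$\sigma$-a.e.\ $\zeta$ the inequality
$w(\zeta)\|P\|^2_{\rho_\zeta}\geq c^2\|P\|_2^2$ holds for all $P$, so that
$\rho_\zeta$ is definite on $\Pol_{(n_1,n_2)}$. By Lemma \ref{lem:fiber} and
Theorem \ref{thm:GW}, for $\sigma$-a.e.\ $\zeta$ the slice $p(\cdot,\zeta)$ is
stable and
\begin{equation}\label{eq:match}
\ip{P_1}{P_2}_{\rho_\zeta}=N(\zeta)\int_{\T^2}
\frac{P_1\overline{P_2}}{|p(\cdot,\zeta)|^2}\,d\sigma
\qquad\text{for }P_1,P_2\in\Pol_{(n_1,n_2)} .
\end{equation}

We claim that $p$ has no zeros on $\T^d$. Taking $P_1=P_2=1$ shows that
$\|1/p(\cdot,\zeta)\|_2^2=w(\zeta)$. So, by Proposition \ref{prop:one}, for
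$\sigma$-a.e.\ $\zeta$ we have
\[
\Delta_p(x,\zeta)\geq\frac{(1-|x_1|^2)(1-|x_2|^2)}{w(\zeta)}
\qquad\text{for all }x\in\D^2 .
\]
By continuity $\Delta_p\geq0$ on $\D^2\times\T^{d-2}$. Suppose $p$ has a zero on
$\T^d$, and rotate it to $\one$. Lemma \ref{lem:zero}, with $m=2$ and
$1-r=|\zeta-\one|$, gives
\[
w(\zeta)\geq\frac1{2C|\zeta-\one|}\qquad\text{for a.e.\ }\zeta\text{ near }\one .
\]
Then $w\notin L^{d-2}(\T^{d-2})$. For $d=3$ this contradicts the finiteness of
$\nu$, and for $d\geq4$ it contradicts admissibility. The claim is proved.

It follows that $N>0$ everywhere, so $\nu$ is absolutely continuous by
\eqref{eq:N}. We may thus multiply \eqref{eq:match} by $\zeta^\beta$ and
integrate against $\nu$. By \eqref{eq:N}, the result is that $\rho$ and
$|p|^{-2}d\sigma$ give the same inner product on $\Pol(S)$. Now \eqref{eq:p} and
Lemma \ref{lem:wind} show that $p$ is stable.

It remains to see that the exponent is sharp. Let $d\geq4$ and
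$q=d-z_1-\dots-z_d$. Then $q(x,\zeta)=\xi-x_1-x_2$ with
$\re\xi=2+|\zeta-\one|^2/2$. By \eqref{eq:int} the marginal density of
$|q|^{-2}d\sigma$ is $O(1/|\zeta-\one|)$, so it lies in $L^s$ for every $s<d-2$.
In particular we can normalize $|q|^{-2}d\sigma$ to a probability measure
$\rho$, and the density of $\rho$ is bounded below. The slices with
$\zeta\neq\one$ are stable, so (A) holds as in the first paragraph. Since
$\re q\geq0$ on $\T^d$, dominated convergence gives $1/(q+\epsilon)\to1/q$ in
$L^2(\sigma)$ as $\epsilon\searrow0$. Hence $q\perp_\rho z^\alpha$ for all
$\alpha\nleq0$. So $p$ is a multiple of $q$ and (B) holds, although $p(\one)=0$.
\end{proof}

\section{Conclusions and Commentary}\label{sec:con}

\subsection{Fewer moments?}\label{sec:fewer}

Theorems \ref{thm:GWd} and \ref{thm:FR} use more moments than their two variable
models. The reason is the transcendence noticed in \cite[Section 3]{GWW}, which
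we now put in the form we need. Let $d\geq3$. For a probability measure $\rho$,
view $M(\rho)=(\int z^\alpha d\rho)_{\alpha\in[-n,n]}$ as a point of the real
affine space of Hermitian sequences with central entry $1$. Let $\Sigma$ be the
set of all $M(\mu)$, where $\mu$ is a probability measure of the form
$|q|^{-2}d\sigma$ with $q\in\Pol_n$ stable.

\begin{propose}\label{prop:nogo}
If $U$ is a ball centered at $M(\sigma)$, then $\Sigma\cap U$ is not
semialgebraic.
\end{propose}

\begin{proof}
On $\Sigma$ the polynomial $p$ is a semialgebraic function of the moments, and
$\|1/p\|_2=1$. So if $p/p(0)=1-y(z_1+z_2+z_3)$ with $0<y<1/3$, then $p(0)^2$
equals
\[
G(y)=\int_{\T^3}\frac{d\sigma}{|1-y(z_1+z_2+z_3)|^2}.
\]
If $\Sigma\cap U$ were semialgebraic, the Tarski-Seidenberg theorem would make
$G$ semialgebraic for small $y$. Being real analytic, $G$ would then be
algebraic on $(0,1/3)$. However, \eqref{eq:int} with $\xi=1/y-e^{i\theta}$ shows
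that as $y\nearrow1/3$, $G(y)$ is comparable to
$\int_0^\pi(1-3y+\theta^2)^{-1/2}d\theta$, and hence to $-\log(1-3y)$. A
function with a Puiseux expansion cannot grow at this rate.
\end{proof}

Every point of a small ball $U$ equals $M(\rho)$ for a measure whose density is
a positive trigonometric polynomial with Fourier support in $[-n,n]$. So no
semialgebraic condition on finitely many moments of $\rho$ can decide whether
$M(\rho)\in\Sigma$.

Every point of a small ball $U$ also equals $M(t^{-1}d\sigma)$ for some $t>0$ as
in Theorem \ref{thm:FR}, by the inverse function theorem at $t=1$. This $t$ is
unique, since two solutions would satisfy $\int(t_1-t_2)^2/(t_1t_2)\,d\sigma=0$.
Thus the point lies in $\Sigma$ exactly when $t$ has a stable factorization. So
no semialgebraic condition on the Fourier coefficients of $1/t$ in $[-n,n]$ can
replace \eqref{eq:FR}. We do not know the smallest range that works.

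\subsection{The best constant}\label{sec:constant}

We have not tried to optimize $10^{-7}$, and we do not know the best value of
$\kappa$. It is less than $1$ already for $d=2$, $n=(1,1)$ and $a=1/2$. To see
this, put $X_j=(1-z_j)/(1+z_j)$ and consider, for $\epsilon>0$, the polynomial
\[
q=(1+z_1)(1+z_2)\big(X_1X_2+\epsilon(X_1+X_2)+3\epsilon^2\big).
\]
It is stable, because its zeros satisfy
$X_1=-\epsilon(X_2+3\epsilon)/(X_2+\epsilon)$, and the right side has negative
real part when $|z_2|\leq1$. Reflection changes the sign of $\epsilon$, so
$\Delta_q(r,r)/(1-r^2)\to96\epsilon^3$ as $r\nearrow1$. Substituting
$X_j=i\epsilon y_j$ on the torus and using dominated convergence, we get
\[
\lim_{\epsilon\searrow0}256\pi^2\epsilon^6\|1/q\|_4^4
=\iint_{\mathbb R^2}\frac{dy_1\,dy_2}{|3-y_1y_2+i(y_1+y_2)|^4}.
\]
The double integral equals
$\frac\pi2\int_{\mathbb R}(1+y^2)(3+y^2)^{-3}dy=\pi^2/(24\sqrt3)$. Therefore the
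best constant satisfies $\kappa^2\leq96^2/(256\cdot24\sqrt3)=\sqrt3/2$.

\subsection{Proof of the stability criterion}

Only the range of exponents remains to be settled.

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Let $q$ be stable. For $1/d\leq a\leq1$, inequality \eqref{eq:crit} with the
stated constants is given by Theorem \ref{thm:extremal} and Proposition
\ref{prop:one}. The inequality for $a=1$ implies it for every $a>1$.

Conversely, suppose \eqref{eq:crit} holds with $a<3/d$. Then $q$ has no zeros in
$\D^d$. If $q$ had a zero on $\T^d$, we could rotate it to $\one$, and Lemma
\ref{lem:zero} with $m=d$ would give $c(1-r)^{ad}\leq C(1-r)^3$ as $r\nearrow1$.
This is impossible. By the maximum principle for $1/q$, we have
$|q(rz)|\geq\min_{\zeta\in\T^d}|q(r\zeta)|$ for $z\in\cD^d$ and $r<1$. Letting
$r\nearrow1$ shows that $q$ is stable.

If $a<1/d$, the stable polynomial $q=1$ violates \eqref{eq:crit}, because
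$\Delta_q(r,\dots,r)=1-r^{2|n|}=O(1-r)$.

Finally, for $a\geq3/d$ we show that $q=d-z_1-\dots-z_d$ satisfies
\eqref{eq:crit}, even though $q(\one)=0$. Raising $n$ multiplies $\refl q$ by a
monomial and so increases $\Delta_q$ on $\D^d$. Thus we may take $n=\one$. For
$\zeta\in\T^{d-2}$ the slice $q(\cdot,\zeta)$ is $\xi-z_1-z_2$ with $|\xi|\geq2$,
and after a rotation $\xi\geq2$. Writing $r_j=|z_j|<1$, we compute
\[
\begin{aligned}
\Delta_q(z_1,z_2,\zeta)
&=\xi^2(1-r_1^2r_2^2)-2\xi\big[(1-r_2^2)\re z_1+(1-r_1^2)\re z_2\big]\\
&\geq\xi(1-r_1r_2)\big[\xi(1+r_1r_2)-2(r_1+r_2)\big]\\
&\geq4(1-r_1r_2)(1-r_1)(1-r_2)\\
&\geq\tfrac12\big[(1-r_1^2)(1-r_2^2)\big]^{3/2}.
\end{aligned}
\]
By Lemma \ref{lem:psh} and the maximum principle, the final bound holds for all
$\zeta\in\cD^{d-2}$. Since $q$ is symmetric, we may take $z_1,z_2$ to be the two
coordinates of $z$ of smallest modulus. This gives
\[
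\Delta_q(z)\geq\tfrac12\prod_{j=1}^d(1-|z_j|^2)^{3/d}
\geq\tfrac12\prod_{j=1}^d(1-|z_j|^2)^{a}.\qedhere
\]
\end{proof}

\end{document}
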